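\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tM}{\tilde{M}}

\begin{document}
\title{Property (T) and irreducible inclusions into McDuff factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a separable II$_1$ factor has property (T) if and only if every II$_1$ factor containing it irreducibly is full. A factor without property (T) even embeds irreducibly into a McDuff factor, and its generic embedding into any separable existentially closed factor that contains it is irreducible. This strengthens Tan's spectral gap characterizations of property (T). The proof rests on a Bekka--Valette theorem for arbitrary inclusions of separable tracial von Neumann algebras, which also answers the separable case of a question of Peterson and Popa.
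\end{abstract}

\maketitle

\section{Introduction}

Kazhdan's \emph{property (T)} was carried over from groups to II$_1$ factors by Connes and Jones (\cite{CJ85}), and to inclusions of tracial von Neumann algebras by Popa (\cite{Po06a}). For a countable group, its failure has several dynamical consequences. The group has an ergodic action which is not strongly ergodic (Connes and Weiss, \cite{CW80}), it has a weakly mixing representation with almost invariant vectors (Bekka and Valette, \cite{BV93}), and its generic action is weakly mixing (Kerr and Pichot, \cite{KP08}).

For a II$_1$ factor $M$, the role of actions is played by inclusions $M\subset N$. If $M$ has property (T), each such inclusion has \emph{weak spectral gap}: $M'\cap N^\omega=(M'\cap N)^\omega$ (\cite{Po12}). Answering a question of Goldbring (\cite{Go20}), Tan proved the converse in \cite{Ta22}, and showed that irreducible inclusions suffice. Thus, if $M$ fails property (T), there is an inclusion with $M'\cap N=\mathbb C1$ and $M'\cap N^\omega\neq\mathbb C1$. The main step is a Bekka--Valette theorem for II$_1$ factors. Subsequent work gave characterizations of property (T) by hypertraces and entropy (\cite{Zh23}) and by weakly mixing completely positive maps (\cite{Jo24}), and an analogue for the Haagerup property (\cite{IT23}).

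For an ICC group $G$ without property (T), the Connes--Weiss theorem says more. Since $L^\infty(X)$ is abelian, almost invariant sets give central sequences of the whole crossed product, so $L(G)$ is an irreducible subfactor of a factor with property Gamma. The sequences in \cite{Ta22} are semicircular elements, and they are only shown to commute asymptotically with $M$. Our first result is that the stronger conclusion holds for every II$_1$ factor.

\begin{theorem}\label{A}
For a separable $\mathrm{II}_1$ factor $M$, the following are equivalent:
\begin{enumerate}
\item $M$ has property (T);
\item every separable $\mathrm{II}_1$ factor $N\supset M$ with $M'\cap N=\mathbb C1$ is full, i.e., $N'\cap N^\omega=\mathbb C1$;
\item there is no separable McDuff factor $N\supset M$ with $M'\cap N=\mathbb C1$.
\end{enumerate}
If $M$ fails property (T), then there is a separable existentially closed (hence McDuff) factor $N\supset M$ such that the $M$-$M$-bimodule $L^2(N)\ominus L^2(M)$ is weakly mixing.
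\end{theorem}

As $N'\cap N^\omega\subset M'\cap N^\omega$, this contains Theorems 1.1 and 1.2 of \cite{Ta22}. Existentially closed factors are recalled in Section \ref{ec}; every separable II$_1$ factor is contained in one. For irreducibility, the choice of this factor does not matter, as the next dichotomy shows. We write $\Emb(M,N)$ for the Polish space of embeddings $M\to N$, with the topology of pointwise $\|\cdot\|_2$-convergence.

\begin{theorem}\label{B}
Let $M$ be a $\mathrm{II}_1$ subfactor of a separable existentially closed factor $N$.
\begin{enumerate}
\item If $M$ has property (T), then all embeddings $M\to N$ are unitarily conjugate, and none is irreducible.
\item If $M$ fails property (T), then the irreducible embeddings form a dense $G_\delta$ subset of $\Emb(M,N)$, and every unitary conjugacy class is meager.
\end{enumerate}
\end{theorem}

Part (1) is a routine use of spectral gap, and the content of the theorem is part (2). Our methods apply to any inclusion $A\subset M$, with no assumption on centers, normalizers or relative commutants. Call $A\subset M$ \emph{nowhere rigid} if there is no non-zero projection $p\in A'\cap M$ such that $Ap\subset pMp$ has relative property (T).

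\begin{theorem}\label{C}
For an inclusion $A\subset M$ of separable tracial von Neumann algebras, the following are equivalent:
\begin{enumerate}
\item $A\subset M$ is nowhere rigid;
\item some $M$-$M$-bimodule has almost central, almost unit, subtracial vectors, but no non-zero $A$-central vector;
\item some $M$-$M$-bimodule has almost central, almost unit, subtracial vectors, and is left weakly mixing as an $A$-$M$-bimodule;
\item there is a separable existentially closed factor $N\supset M$ such that $L^2(N)\ominus L^2(M)$ is left weakly mixing as an $A$-$M$-bimodule, and $N$ has a central sequence of unitaries $(v_n)$ with $\|E_M(v_n)\|_2\to0$.
\end{enumerate}
If $A'\cap M$ is of type $\mathrm I$, they are also equivalent to:
\begin{enumerate}
\item[(5)] there is a separable McDuff factor $N\supset M$ with $A'\cap N=A'\cap M$.
\end{enumerate}
\end{theorem}

When $A=M$ is a factor, (1) $\Leftrightarrow$ (3) is Theorem 1.3 of \cite{Ta22}, which we do not use. Peterson and Popa proved (1) $\Leftrightarrow$ (2) for factors $M$ with $A'\cap M\subset A$ and $\mathcal N_M(A)'\cap M=\mathbb C1$, and remarked that the first hypothesis can be dropped (\cite{PP05}, Corollary 2 and Remark 5.1$^\circ$). For general inclusions, they asked whether relative property (T) follows once every corner satisfies its version without continuity constants. Corollary \ref{PP} answers this positively for separable algebras. Theorem \ref{C} also shows that a Cartan subalgebra $A$ of a separable II$_1$ factor $M$ has relative property (T) if and only if $A$ is not maximal abelian in any separable McDuff factor containing $M$.

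There are two steps in the proofs. First, we consider the subalgebra $Q\subset M^\omega$ fixed by all deformations of $M$, and show that if a corner of $A^\omega$ intertwines into $Q$, then a corner of $A$ is rigid. Averaging completely positive maps in an ultrapower goes back to \cite[4.3]{Po06a}, and the convexity argument in the basic construction to \cite[\S2]{Po06b}. Second, in the spirit of \cite{KP08}, we apply the Baire category theorem to the space of all extensions of $M$. Density is obtained by moving $M$ inside an amalgamated free product, an idea familiar from \cite{IPP08}. This replaces the infinite products of completely positive maps used in \cite{PP05} and \cite{Ta22}.

\medskip
{\it Organization of the paper.} Section \ref{prelim} collects background and identifies the rigid part of an inclusion. Section \ref{irr} derives Theorems \ref{A}, \ref{B} and \ref{C} from Theorem \ref{key}, whose proof, independent of Section \ref{irr}, is given in Section \ref{avg}.

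\section{Preliminaries}\label{prelim}

Tracial von Neumann algebras are separable, except for ultraproducts and their subalgebras. Inclusions and embeddings are unital and trace preserving, and $\omega$ is a fixed free ultrafilter on $\mathbb N$. An \emph{extension} of $M$ is a tracial von Neumann algebra $N\supset M$. For $x\in N$ we put $x^\circ=x-E_M(x)$. We denote by $(M)_1$ the unit ball of $M$, and by $\mathcal N_M(A)$ the unitary normalizer of a subalgebra $A$. Our general reference is \cite{AP18}.

A vector $\xi$ in an $M$-$M$-bimodule is \emph{subtracial} if $\|x\xi\|,\|\xi x\|\le\|x\|_2$ for all $x\in M$. A sequence $(\xi_n)$ is \emph{almost central} if $\|[x,\xi_n]\|\to0$ for all $x\in M$, and \emph{almost unit} if $\|\xi_n\|\to1$. For $\xi$ subtracial, let $L_\xi$ be the contraction $\hat y\mapsto\xi y$. Then $\phi_\xi(x)=L_\xi^*xL_\xi$ is a normal, subunital, subtracial, completely positive map on $M$ with $\langle x\xi y,\xi\rangle=\tau(\phi_\xi(x)y)$, and every such map arises in this way. Expanding $\|[x,\xi]\|^2$, and applying $L_\xi^*$ to $[x,\xi]$, we get for $x\in(M)_1$
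\begin{equation}\label{cp}
\|[x,\xi]\|^2\le2\|\phi_\xi(x)-x\|_2,\qquad \|\phi_\xi(x)-x\|_2\le\|[x,\xi]\|+\|\phi_\xi(1)-1\|_2 .
\end{equation}
Also $\|\phi_\xi(1)-1\|_2^2\le1-\|\xi\|^2$, since $0\le\phi_\xi(1)\le1$.

\subsection{Amalgamated free products and factorizable maps}
If $N$ and $\tM$ are extensions of $M$, then in $N*_M\tM$ freeness gives, for $x,y\in N$ and $b\in\tM$,
\begin{equation}\label{free}
E_{\tM}(x)=E_M(x),\qquad E_N(b)=E_M(b),\qquad E_{\tM}\big((x^{\circ})^*by^\circ\big)=E_M\big((x^{\circ})^*E_M(b)y^\circ\big).
\end{equation}

By a \emph{perturbation} of $M$ we mean an embedding $\alpha:M\to\tM$ into an extension of $M$. The maps $\phi=E_M\circ\alpha$ are the \emph{factorizable} maps of \cite{AD06}. They satisfy
\begin{equation}\label{fact}
\|\phi(x)-x\|_2^2\le\|\alpha(x)-x\|_2^2=2\operatorname{Re}\tau\big(x^*(x-\phi(x))\big)\le2\|x\|_2\|\phi(x)-x\|_2 .
\end{equation}
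Factorizable maps form a convex semigroup. For convex combinations, take direct sums. For the composition $\phi_2\circ\phi_1$, take the free product of $\tM_1$ and $\tM_2$ in which $M\subset\tM_1$ is amalgamated with $\alpha_2(M)\subset\tM_2$, and regard it as an extension of $M\subset\tM_2$. There $E_{\tM_2}\circ\alpha_1=\alpha_2\circ\phi_1$, so $E_M\circ\alpha_1=\phi_2\circ\phi_1$.

\subsection{Semicircular elements}\label{semi}
Let $\xi\in\mathcal H$ be a subtracial vector. Then there are an extension $\tM$ of $M$ and a self-adjoint $s\in\tM$ such that
\begin{equation}\label{shl}
\|s\|\le2\sqrt2,\qquad \|[x,s]\|_2^2=\|[x,\xi]\|^2+\|[x^*,\xi]\|^2\quad(x\in M).
\end{equation}
Indeed, $\eta=(\xi,\bar\xi)$ is fixed by the involution of the symmetric bimodule $\mathcal H\oplus\overline{\mathcal H}$, and $\|L_\eta\|\le\sqrt2$. We take for $s$ Shlyakhtenko's $M$-valued semicircular element $\ell(\eta)+\ell(\eta)^*$ on the full Fock space. The vacuum state is a faithful trace on $\tM=M\vee\{s\}$, and $xsy\hat 1=x\eta y$ for $x,y\in M$ (\cite{Sh99}; see also \cite[\S2.1]{Ta22}).

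\subsection{Property (T)}
A \emph{deformation} of $M$ is a sequence of normal, subunital, subtracial, completely positive maps on $M$ converging to the identity pointwise in $\|\cdot\|_2$. An inclusion $A\subset M$ is \emph{rigid}, or has \emph{relative property (T)}, if every deformation of $M$ converges uniformly on $(A)_1$ (\cite[4.1, 4.2]{Po06a}). A II$_1$ factor $M$ has property (T) exactly when $M\subset M$ is rigid. So it fails property (T) exactly when $M\subset M$ is nowhere rigid.

Fix $A\subset M$. For $F\subset M$ finite and $\delta>0$, let $\mathcal D(F,\delta)$ be the class of perturbations $\alpha$ with $\|\alpha(y)-y\|_2<\delta$ for all $y\in F$. For $x\in M$ define
\[
\rho(x)=\inf_{F,\delta}\ \sup\big\{\|\alpha(ax)-ax\|_2:\ a\in(A)_1,\ \alpha\in\mathcal D(F,\delta)\big\}.
\]
This is the limit of a decreasing net of seminorms, so it is a seminorm, and $\rho(x)\le2\|x\|_2$. The sets $\{\rho\le c\}$ are convex and $\|\cdot\|_2$-closed in $M$, hence $\sigma$-weakly closed.

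In the next lemma, (a) $\Leftrightarrow$ (b) is in the spirit of \cite[4.7]{Po06a}, and the use of semicircular elements follows \cite[Theorem 3.2]{Ta22}.

\begin{lemma}\label{support}
There is a projection $z\in\mathcal N_M(A)'\cap M\subset A'\cap M$ with $\{x\in M:\rho(x)=0\}=zM$. For a non-zero projection $p\in A'\cap M$, the following are equivalent:
\begin{enumerate}
\item[(a)] $Ap\subset pMp$ is rigid;
\item[(b)] every deformation of $M$ converges uniformly on $(A)_1p$;
\item[(c)] $p\le z$.
\end{enumerate}
In particular, $A\subset M$ is nowhere rigid if and only if $z=0$.
\end{lemma}

\begin{proof}
From $\|\alpha(axb)-axb\|_2\le\|b\|\|\alpha(ax)-ax\|_2+\|x\|\|\alpha(b)-b\|_2$ we get $\rho(xb)\le\|b\|\rho(x)$. So the kernel of $\rho$ is a $\sigma$-weakly closed right ideal, and has the form $zM$. For $u\in\mathcal N_M(A)$, writing $aux=u(u^*au)x$ gives in the same way $\rho(ux)\le\rho(x)$. Hence $uzM=zM$, and $uzu^*=z$.

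(a) $\Rightarrow$ (b). If $(\phi_n)$ is a deformation of $M$, then $(p\phi_n(\cdot)p)$ is a deformation of $pMp$. For $x\in(pMp)_1$, the Schwarz inequality bounds $\|\phi_n(x)(1-p)\|_2^2$ and $\|(1-p)\phi_n(x)\|_2^2$ by $\tau((1-p)\phi_n(p))$, which tends to $0$.

(b) $\Rightarrow$ (a). Let $e$ be the central support of $p$ in $M$. Choose partial isometries $v_0=p,v_1,\dots$ with $v_i^*v_i\le p$ and $\sum v_iv_i^*=e$. A deformation $(\phi_n)$ of $pMp$ extends to the deformation $x\mapsto\sum_{i,j}v_i\phi_n(v_i^*xv_j)v_j^*+x(1-e)$ of $M$, to which (b) applies.

(b) $\Rightarrow$ (c). If $\rho(p)>0$, we can choose perturbations $\alpha_n$ converging pointwise to the identity and $a_n\in(A)_1$ with $\|\alpha_n(a_np)-a_np\|_2>\rho(p)/2$. By \eqref{fact}, the deformation $(E_M\circ\alpha_n)$ violates (b).

(c) $\Rightarrow$ (b). Let $(\phi_{\xi_n})$ be a deformation. Take $s_n$ associated with $\xi_n$ as in \eqref{shl}, and put $w_n=\exp(is_n)$. By \eqref{cp}, $\|[x,w_n]\|_2\le\|[x,s_n]\|_2\to0$ for all $x\in M$. Since $\rho(p)=0$, applying the definition of $\rho$ to $\Ad(w_n)|_M$ shows that $\|[x,w_n]\|_2\to0$ uniformly for $x\in(A)_1p$. As $2\sqrt2<\pi$, there is a continuous function $g$ on the circle with $s_n=g(w_n)$ for all $n$. Approximating $g$ by trigonometric polynomials, we get $\|[x,s_n]\|_2\to0$ uniformly for $x\in(A)_1p$. Now (b) follows from \eqref{shl} and \eqref{cp}.
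\end{proof}

Note that if $\mathcal N_M(A)'\cap M=\mathbb C1$, then $z\in\{0,1\}$, so that $A\subset M$ is either rigid or nowhere rigid.

\subsection{Weak mixing}
An $A$-$M$-bimodule $\mathcal H$ is \emph{left weakly mixing} if there is a net $(u_i)$ in $\U(A)$ with
\[
\lim_i\sup_{b\in(M)_1}|\langle u_i\xi b,\eta\rangle|=0\qquad(\xi,\eta\in\mathcal H).
\]
It suffices to check this for $\xi,\eta$ in a total subset. An equivalent condition is that $\mathcal H$ has no non-zero subbimodule of finite right $M$-dimension (\cite{PS12}, \cite[Theorem A.2.2]{Bo14}). If $A\subset M$, taking $b=u_i^*$ shows that such a bimodule has no non-zero $A$-central vector. For the symmetric $M$-$M$-bimodule $L^2(N)\ominus L^2(M)$, left and right weak mixing coincide.

\subsection{Existentially closed factors}\label{ec}
A tracial von Neumann algebra $N$ is \emph{existentially closed} if for each extension $P$ of $N$, the diagonal embedding $N\to N^\omega$ extends to an embedding $P\to N^\omega$. Such an algebra is a McDuff II$_1$ factor, and every tracial von Neumann algebra has an existentially closed extension (\cite{FGHS16}; see also \cite{IT23}). Recall that a II$_1$ factor $N$ is \emph{McDuff} if and only if $N'\cap N^\omega$ is non-abelian.

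The following is the standard HNN extension argument (compare \cite{Ue05} and \cite[Proposition 3.1]{FGHS16}).

\begin{lemma}\label{hnn}
Let $N$ be existentially closed, $P$ an extension of $N$, and $\theta:M\to N$, $\beta:M\to P$ embeddings. Then there are an embedding $\pi:P\to N^\omega$ extending the diagonal one, and unitaries $v_m\in N$, such that $\pi(\beta(x))=(v_m\theta(x)v_m^*)_m$ for all $x\in M$.
\end{lemma}

\begin{proof}
Embed $M\oplus M$ into $\mathbb M_2(P)$ by $(x,y)\mapsto\diag(\theta(x),\beta(y))$, and into $\mathbb M_2(M)$ as the diagonal matrices. Let $\mathcal M$ be the amalgamated free product. Denote the matrix units of the two algebras by $e_{ij}$ and $f_{ij}$, so that $e_{ii}=f_{ii}$. Then $\hat P=e_{11}\mathcal Me_{11}$ is an extension of $P\cong Pe_{11}$, and the unitary $v=e_{12}f_{21}\in\hat P$ satisfies $v\theta(x)v^*=\beta(x)$. Extend the diagonal embedding to $\pi:\hat P\to N^\omega$, and represent $\pi(v)$ by unitaries.
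\end{proof}

\section{Property (T) and irreducible inclusions}\label{irr}

This section uses one fact about a nowhere rigid inclusion $A\subset M$, proved below as Theorem \ref{key}. There are perturbations $\alpha_n:M\to\tM_n$ and unitaries $u_{n,1},\dots,u_{n,k_n}\in A$ such that, with $\phi_n=E_M\circ\alpha_n$,
\begin{equation}\label{input}
\|\alpha_n(x)-x\|_2\to0\quad(x\in M),\qquad \varepsilon_n:=\frac1{k_n^2}\sum_{i,j=1}^{k_n}\|\phi_n(u_{n,i}^*u_{n,j})\|_2\to0 .
\end{equation}
In particular, there are $u_n\in\U(A)$ with $\|\phi_n(u_n)\|_2\to0$.

\subsection{Generic extensions}
A \emph{word} is a formal product $W=b_0t_1b_1\cdots t_kb_k$, where $k\ge0$, the coefficients $b_j$ lie in $(M)_1$, and the letters $t_j$ lie in $\{g_i,g_i^{-1}:i\ge1\}$. Words have an obvious product and adjoint. If $w=(w_i)_{i\ge1}$ is a sequence of unitaries in an extension of $M$, let $W(w)$ be the result of substituting $w_i$ for $g_i$. The \emph{law} of $w$ is the map $\mu(W)=E_M(W(w))$. It determines the extension $N_\mu=M\vee\{w_i:i\ge1\}$, together with $w$, up to isomorphism. Let $\mathcal X$ be the set of all laws, with the topology of pointwise $\|\cdot\|_2$-convergence.

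The space $\mathcal X$ is Polish. Indeed, let $\mathcal W_0$ be the set of words with coefficients in a fixed countable $\|\cdot\|_2$-dense subset of $(M)_1$. Changing the coefficients $b_j$ to $b_j'$ changes $W(w)$ by at most $\sum_j\|b_j-b_j'\|_2$ in $\|\cdot\|_2$. So restriction to $\mathcal W_0$ is a homeomorphism of $\mathcal X$ onto a subset of $L^2(M)^{\mathcal W_0}$. This subset is closed: if the laws of sequences $w^{(n)}$ in extensions $N_n$ converge on $\mathcal W_0$, then the limit is the law of the unitaries $w_i=(w_i^{(n)})_n\in\prod_\omega N_n$.

\begin{theorem}\label{generic}
Let $A\subset M$ be nowhere rigid. For all $\mu$ in a dense $G_\delta$ subset of $\mathcal X$, the extension $N=N_\mu$ has the following properties:
\begin{enumerate}
\item[(a)] for every extension $P$ of $N$, the diagonal embedding extends to an embedding $\pi:P\to N^\omega$ with $E_{M^\omega}\circ\pi=E_M$;
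\item[(b)] $L^2(N)\ominus L^2(M)$ is left weakly mixing as an $A$-$M$-bimodule.
\end{enumerate}
\end{theorem}

\begin{proof}
We show that each property holds on a dense $G_\delta$ set.

(a) This is the usual proof that existential closedness is generic (compare \cite{Go21}), carried out over $M$. If $\mu$ is the law of $w$ and $\sigma:\mathbb N\to\mathbb N$ is a map, let $\mu^\sigma$ be the law of $(w_{\sigma(i)})_i$. It depends continuously on $\mu$. For $m\ge1$ and $B$ in a fixed countable base of $\mathcal X$, the set
\[
O(m,B)=\{\mu:\ \mu^\sigma\in B\text{ for some }\sigma\text{ fixing }1,\dots,m\}
\]
is therefore open, and its boundary is closed and nowhere dense. Let $\mu$, the law of $w$, lie outside all these boundaries. Put $N=N_\mu$, and let $P$ be an extension of $N$, generated by unitaries $v=(v_j)_{j\ge1}$.

Let $\nu_m$ be the law of $(w_1,\dots,w_m,v_1,v_2,\dots)$, and let $B$ be a basic neighborhood of $\nu_m$. For $k\ge m$ we have $\nu_k\in O(m,B)$, as witnessed by $\sigma(m+j)=k+j$. Also $\nu_k\to\mu$, since a word involves finitely many letters. Thus $\mu$ is in the closure of $O(m,B)$, hence in $O(m,B)$. This shows that $\nu_m$ is a limit of laws of sequences $(w_1,\dots,w_m,v_1',v_2',\dots)$ with $v_j'\in\U(N)$. A diagonal argument now gives sequences $v^{(m)}$ in $\U(N)$ such that
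\[
\lim_m\big\|E_M(W(w,v^{(m)}))-E_M(W(w,v))\big\|_2=0
\]
for every word $W$ in two families of letters. The assignment $W(w,v)\mapsto(W(w,v^{(m)}))_m$ preserves traces, so it extends to an embedding $\pi:P\to N^\omega$. It is diagonal on $M$ and on the $w_i$, hence on $N$, and the last display gives $E_{M^\omega}\circ\pi=E_M$.

(b) For words $V,W$, a unitary $u\in A$, and the law $\mu$ of $w$, put
\[
c_\mu(V,u,W)=\mu(V^*uW)-\mu(V)^*u\mu(W)=E_M\big((V(w)^\circ)^*\,u\,W(w)^\circ\big).
\]
For $G\subset\mathcal W_0$ finite and $\varepsilon>0$, let $\Omega(G,\varepsilon)$ be the set of $\mu$ for which some $u\in\U(A)$ satisfies $\|c_\mu(V,u,W)\|_2<\varepsilon$ for all $V,W\in G$. This set is open. The vectors $W(w)^\circ$, $W\in\mathcal W_0$, are total in $L^2(N_\mu)\ominus L^2(M)$, and
\[
\sup_{b\in(M)_1}|\langle uW(w)^\circ b,V(w)^\circ\rangle|\le\|c_\mu(V,u,W)\|_2 .
\]
So (b) holds on the intersection of the sets $\Omega(G,1/l)$, and it remains to show that each $\Omega(G,\varepsilon)$ is dense.

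Let $\mu$ be the law of $w$, and take $\alpha_n,\phi_n,u_n$ from \eqref{input}. Form $P_n=N_\mu*_M\tM_n$, and let $E_n$ be the conditional expectation of $P_n$ onto $\alpha_n(M)$. We regard $P_n$ as an extension of $M$ \emph{through $\alpha_n$}, and let $\mu_n$ be the law of the same sequence $w$ in this new extension. Explicitly, if $W_n\in P_n$ is obtained from $W(w)$ by replacing each coefficient $b_j$ with $\alpha_n(b_j)$, then $\alpha_n(\mu_n(W))=E_n(W_n)$.

We have $\|W_n-W(w)\|_2\to0$. Since $\alpha_n(M)\subset\tM_n$, \eqref{free} gives $E_n(W(w))=E_n(\mu(W))$. Hence
\[
\|E_n(W_n)-\alpha_n(\mu(W))\|_2\le\|W_n-W(w)\|_2+\|\mu(W)-\alpha_n(\mu(W))\|_2\to0 .
\]
This shows that $\mu_n\to\mu$. It also shows that $\|(W_n-E_n(W_n))-W(w)^\circ\|_2\to0$, where both terms have operator norm at most $2$. Using \eqref{free} again,
\begin{align*}
\|c_{\mu_n}(V,u_n,W)\|_2&=\big\|E_n\big((V_n-E_n(V_n))^*\,\alpha_n(u_n)\,(W_n-E_n(W_n))\big)\big\|_2\\
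&\le\big\|E_{\tM_n}\big((V(w)^\circ)^*\,\alpha_n(u_n)\,W(w)^\circ\big)\big\|_2+o(1)\\
&\le4\|\phi_n(u_n)\|_2+o(1).
\end{align*}
So $\mu_n\in\Omega(G,\varepsilon)$ for all large $n$.
\end{proof}

\subsection{Proofs of Theorems \ref{C} and \ref{A}}

\begin{proof}[Proof of Theorem \ref{C}]
(1) $\Rightarrow$ (4). Take $N$ as in Theorem \ref{generic}. It is existentially closed by (a). Apply (a) to $P=N\overline\otimes L(\mathbb Z)$, and let $v$ be the generating Haar unitary of $L(\mathbb Z)$. Then $\pi(v)\in N'\cap N^\omega$ and $E_{M^\omega}(\pi(v))=0$. A suitable subsequence of a sequence of unitaries representing $\pi(v)$ is as required.

(4) $\Rightarrow$ (3). The projection onto $L^2(N)\ominus L^2(M)$ is $M$-bimodular, so the vectors $v_n^\circ$ are subtracial and almost central. They are almost unit because $\|E_M(v_n)\|_2\to0$.

(3) $\Rightarrow$ (2) is immediate, and so is (4) $\Rightarrow$ (5): if $x\in A'\cap N$, then $x^\circ$ is $A$-central, hence zero.

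(2) $\Rightarrow$ (1). Suppose that $Ap\subset pMp$ is rigid for some non-zero projection $p\in A'\cap M$. Let $(\xi_n)$ be almost central, almost unit, subtracial vectors in a bimodule. By \eqref{cp}, $(\phi_{\xi_n})$ is a deformation. By Lemma \ref{support}, for large $n$ the vector $\eta=p\xi_np$ satisfies
\[
\operatorname{Re}\langle u\eta u^*,\eta\rangle=\operatorname{Re}\tau\big(\phi_{\xi_n}(up)pu^*\big)\ge\tau(p)/2\qquad(u\in\U(A)).
\]
The element of least norm in the closed convex hull of $\{u\eta u^*:u\in\U(A)\}$ is then a non-zero $A$-central vector.

(5) $\Rightarrow$ (1), when $A'\cap M$ is of type I. Suppose that $z\ne0$, and choose a non-zero projection $p\le z$ in $A'\cap M$ such that $B=p(A'\cap M)p$ is abelian. Let $v=(v_n)\in N'\cap N^\omega$ with $v_n\in\U(N)$. Since $\rho(p)=0$, considering the perturbations $\Ad(v_n)|_M$ gives
\[
\lim_\omega\sup_{u\in\U(A)}\|u(pv_np)u^*-pv_np\|_2\le\lim_\omega\sup_{u\in\U(A)}\|[up,v_n]\|_2=0 .
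\]
By averaging over $\U(A)$, we get $\lim_\omega\|pv_np-E_{A'\cap N}(pv_np)\|_2=0$. As $p(A'\cap N)p=B$, it follows that $vp\in B^\omega$. So $(N'\cap N^\omega)p$ is abelian. Since $N$ is a factor, $\|xp\|_2^2=\tau(p)\|x\|_2^2$ for $x\in N'\cap N^\omega$. Hence $N'\cap N^\omega$ is abelian, which contradicts that $N$ is McDuff.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $M$ has property (T) and $M'\cap N=\mathbb C1$, weak spectral gap gives $N'\cap N^\omega\subset M'\cap N^\omega=\mathbb C1$. Thus (1) $\Rightarrow$ (2), and (2) $\Rightarrow$ (3) is clear. If $M$ fails property (T), then $M\subset M$ is nowhere rigid. Conditions (4) and (5) of Theorem \ref{C}, with $A=M$, give the last assertion and the failure of (3).
\end{proof}

\subsection{Embeddings into an existentially closed factor}
Theorem \ref{B}(2) is the case $A=M$ of the following statement.

\begin{theorem}\label{emb}
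Let $A\subset M$ be nowhere rigid, and let $N$ be an existentially closed extension of $M$. Then the embeddings $\theta$ with $\theta(A)'\cap N=\theta(A'\cap M)$ form a dense $G_\delta$ subset of $\Emb(M,N)$, and every unitary conjugacy class in $\Emb(M,N)$ is meager.
\end{theorem}

\begin{proof}
Fix $\theta_0\in\Emb(M,N)$. For $x\in(N)_1$ and $\varepsilon>0$, consider the inequalities
\begin{equation}\label{two}
\Big\|\frac1k\sum_{i=1}^k\theta(u_i)x\theta(u_i)^*-\theta(y)\Big\|_2<\varepsilon,\qquad
\Big\|\frac1k\sum_{i=1}^k\theta(u_i)x\theta_0(u_i)^*\Big\|_2<\varepsilon .
\end{equation}
Let $O_1(x,\varepsilon)$, respectively $O_2(x,\varepsilon)$, be the set of $\theta$ for which the first, respectively the second, holds for some $k\geq 1$, $u_1,\dots,u_k\in\U(A)$ and $y\in M$. Both sets are open. Let $O_1$ and $O_2$ be their intersections over all $x$ in a countable $\|\cdot\|_2$-dense subset of $(N)_1$ and all rational $\varepsilon>0$.

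The averages in the first inequality are contractive in $x$ and fix $\theta(A)'\cap N$, and they can be chosen arbitrarily close to $E_{\theta(A)'\cap N}(x)$. Hence $\theta\in O_1$ if and only if $\theta(A)'\cap N\subset\theta(M)$, that is, $\theta(A)'\cap N=\theta(A'\cap M)$. If $\theta=\Ad(v)\circ\theta_0$, the averages in the second inequality fix $v$, so $\theta\notin O_2$. It therefore suffices to show that $O_1(x,\varepsilon)$ and $O_2(x,\varepsilon)$ are dense.

Let $\theta\in\Emb(M,N)$, and identify $M$ with $\theta(M)$. Take the data of \eqref{input}, and work in $P_n=N*_M\tM_n$. Put $a_i=\alpha_n(u_{n,i})$ and $k=k_n$. By \eqref{free},
\begin{align*}
\Big\|\frac1k\sum_ia_ix^\circ a_i^*\Big\|_2^2&=\frac1{k^2}\sum_{i,j}\tau\big(E_{\tM_n}((x^\circ)^*a_i^*a_jx^\circ)\,a_j^*a_i\big)\le4\varepsilon_n,\\
\Big\|\frac1k\sum_ia_ix\theta_0(u_{n,i})^*\Big\|_2^2&=\frac1{k^2}\sum_{i,j}\tau\big(x^*\phi_n(u_{n,i}^*u_{n,j})\,x\,\theta_0(u_{n,j}^*u_{n,i})\big)\le\varepsilon_n .
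\end{align*}
With $y_n=\frac1k\sum_iu_{n,i}E_M(x)u_{n,i}^*$, the first estimate gives
\[
\Big\|\frac1k\sum_ia_ixa_i^*-\alpha_n(y_n)\Big\|_2\le2\sqrt{\varepsilon_n}+\|E_M(x)-\alpha_n(E_M(x))\|_2\to0 .
\]
So for large $n$, the embedding $\alpha_n:M\to P_n$ satisfies both inequalities \eqref{two}, and is as close as we wish to $\theta$ on any given finite set. By Lemma \ref{hnn} with $\beta=\alpha_n$, these finitely many strict inequalities also hold for some embedding of $M$ into $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
No embedding is irreducible, by Theorem \ref{A}. Given $\theta_0,\theta_1\in\Emb(M,N)$, let $B$ be the relative commutant in $\mathbb M_2(N)$ of $\{\diag(\theta_1(x),\theta_0(x)):x\in M\}$. Lemma \ref{hnn} gives $v_m\in\U(N)$ with $\lim_\omega\|\theta_1(x)v_m-v_m\theta_0(x)\|_2=0$ for all $x\in M$. By weak spectral gap, $(e_{12}\otimes v_m)_m\in B^\omega$. So $e_{11}$ and $e_{22}$ are equivalent in $B^\omega$, whence $\tau(ce_{11})=\tau(ce_{22})$ for all $c$ in the center of $B$. They are thus equivalent in $B$, by a partial isometry $e_{12}\otimes v$. Then $v$ is unitary and $\theta_1=\Ad(v)\circ\theta_0$.
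\end{proof}

\section{Property (T) and averaging in the ultrapower}\label{avg}

We now prove the fact on which Section \ref{irr} relied.

\begin{theorem}\label{key}
If $A\subset M$ is nowhere rigid, then there are perturbations $\alpha_n$ of $M$ and unitaries $u_{n,i}\in A$ satisfying \eqref{input}.
\end{theorem}

A sequence of factorizable maps $\phi_n=E_M\circ\alpha_n$ defines a $\|\cdot\|_2$-contraction $\Phi=(\phi_n)_n$ of $M^\omega$. Let $\mathcal S$ be the set of all such maps that fix $M$ pointwise. It is a convex semigroup. The $\alpha_n$ define an embedding $\alpha:M^\omega\to\prod_\omega\tM_n$, and by \eqref{fact}, $\Phi(x)=x$ if and only if $\alpha(x)=x$. So the fixed points of $\Phi$ form a von Neumann subalgebra of $M^\omega$, and the same is true of
\[
Q=\{x\in M^\omega:\ \Phi(x)=x\text{ for all }\Phi\in\mathcal S\}.
\]
Our first claim is an instance of the Alaoglu--Birkhoff mean ergodic theorem.

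\begin{claim}\label{c1}
For $x_1,\dots,x_l\in M^\omega$ and $\varepsilon>0$, there is $\Phi\in\mathcal S$ with $\|\Phi(x_i)-E_Q(x_i)\|_2<\varepsilon$ for all $i$.
\end{claim}

\begin{proof}
For $\Phi\in\mathcal S$, $q\in Q$ and $x\in M^\omega$ we have $\tau(q\Phi(x))=\tau(q\alpha(x))=\tau(\alpha(qx))=\tau(qx)$. So $E_Q\circ\Phi=E_Q$. The $\|\cdot\|_2$-closure of $\{(\Phi(x_1),\dots,\Phi(x_l)):\Phi\in\mathcal S\}$ is a bounded convex subset of $(M^\omega)^l$, on which $\mathcal S$ acts by contractions. Its unique element $(c_1,\dots,c_l)$ of least Hilbert norm is fixed by $\mathcal S$. Therefore $c_i=E_Q(c_i)=E_Q(x_i)$.
\end{proof}

The next claim is the only place where we use that $A\subset M$ is nowhere rigid. The point is that a member of $\mathcal S$ can be chosen to fix countably many prescribed elements of $M^\omega$ while still detecting the seminorm $\rho$.

\begin{claim}\label{c2}
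Let $y\in M^\omega$. Suppose that there is a countable set $V\subset M^\omega$ such that $A^\omega y$ is contained in the von Neumann algebra $Q\vee V$. Then $\tau(y)=0$.
\end{claim}

\begin{proof}
Choose bounded representing sequences $y=(y_n)_n$ and $v_j=(v_{j,n})_n$, where $V=\{v_j:j\ge1\}$. Let $(x_j)$ be $\|\cdot\|_2$-dense in $(M)_1$, and put $F_n=\{x_j,v_{j,n}:j\le n\}$. By the definition of $\rho$, there are $\alpha_n\in\mathcal D(F_n,1/n)$ and $a_n\in(A)_1$ with
\[
\|\alpha_n(a_ny_n)-a_ny_n\|_2\ge\rho(y_n)-1/n .
\]
The embedding $\alpha=(\alpha_n)_n$ fixes $M$ and $V$ pointwise. In particular $(E_M\circ\alpha_n)_n\in\mathcal S$, so $\alpha$ fixes $Q$ as well. Hence it fixes $Q\vee V$, which contains $ay$ for $a=(a_n)_n\in A^\omega$. We conclude that $\lim_\omega\rho(y_n)=0$.

Let $y_\infty\in M$ be the $\sigma$-weak limit of $(y_n)$ along $\omega$. The sets $\{\rho\le c\}$ are $\sigma$-weakly closed, so $\rho(y_\infty)=0$. By Lemma \ref{support}, $y_\infty\in zM=\{0\}$. Thus $\tau(y)=\tau(y_\infty)=0$.
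\end{proof}

Consider the basic construction $\langle M^\omega,e_Q\rangle$ on $L^2(M^\omega)$, with its trace $\Tr(xe_Qy)=\tau(xy)$. For $S\in\langle M^\omega,e_Q\rangle$ we have $\Tr(e_QSe_Q)=\langle S\hat1,\hat1\rangle$, and consequently
\begin{equation}\label{bc}
\|S\hat x\|_2=\|Sxe_Q\|_{2,\Tr}\le\|x\|\,\|S\|_{2,\Tr}\qquad(x\in M^\omega).
\end{equation}

\begin{claim}\label{c3}
The $\|\cdot\|_{2,\Tr}$-closed convex hull of $\{ue_Qu^*:u\in\U(A^\omega)\}$ contains $0$.
\end{claim}

\begin{proof}
Let $T$ be its element of least norm. It is a positive contraction in $\langle M^\omega,e_Q\rangle$ that commutes with $A^\omega$. Since $\Tr(Tue_Qu^*)=\Tr(Te_Q)$ for all $u\in\U(A^\omega)$, convexity and continuity give
\[
\|T\|_{2,\Tr}^2=\Tr(Te_Q)=\langle T\hat1,\hat1\rangle .
\]
Write $T$ as a $\|\cdot\|_{2,\Tr}$-limit of averages $T_l=\frac1{m_l}\sum_{i=1}^{m_l}v_{l,i}e_Qv_{l,i}^*$ with $v_{l,i}\in\U(A^\omega)$. Let $V$ be the countable set of all the $v_{l,i}$. For $x\in M^\omega$, the vector $T_l\hat x$ is the element $\frac1{m_l}\sum_iv_{l,i}E_Q(v_{l,i}^*x)$ of $Q\vee V$, which has operator norm at most $\|x\|$. By \eqref{bc}, $T\hat x$ also belongs to $Q\vee V$.

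In particular, $T\hat1=\hat y$ for some $y\in Q\vee V$. For $a\in A^\omega$ we get $\widehat{ay}=aT\hat1=T\hat a$, so $ay\in Q\vee V$. Claim \ref{c2} now gives $\|T\|_{2,\Tr}^2=\tau(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $F\subset M$ be finite and $\varepsilon>0$. By Claim \ref{c3}, there are $u_1,\dots,u_k\in\U(A^\omega)$, repetitions allowed, such that
\[
\frac1{k^2}\sum_{i,j}\|E_Q(u_i^*u_j)\|_2^2=\Big\|\frac1k\sum_iu_ie_Qu_i^*\Big\|_{2,\Tr}^2<\varepsilon^2 .
\]
By the Cauchy--Schwarz inequality and Claim \ref{c1}, some $\Phi=(E_M\circ\alpha_n)_n\in\mathcal S$ satisfies $k^{-2}\sum_{i,j}\|\Phi(u_i^*u_j)\|_2<\varepsilon$. Represent $u_i$ by unitaries $u_{n,i}\in A$. For $\omega$-almost every $n$ we have $\alpha_n\in\mathcal D(F,\varepsilon)$, by \eqref{fact}, and
\[
\frac1{k^2}\sum_{i,j}\|E_M(\alpha_n(u_{n,i}^*u_{n,j}))\|_2<\varepsilon .
\]
Letting $F$ increase to a $\|\cdot\|_2$-dense subset of $(M)_1$ and $\varepsilon\to0$, we obtain \eqref{input}.
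\end{proof}

\subsection{The question of Peterson and Popa}
Following condition (2.3) of \cite{PP05}, say that $A\subset M$ is \emph{weakly rigid} if there are a finite set $F\subset M$ and $\delta>0$ with the following property: an $M$-$M$-bimodule has a non-zero $A$-central vector whenever it contains a unit vector $\xi$ with
\[
\max_{x\in F}\|[x,\xi]\|\le\delta,\qquad\|\langle\,\cdot\,\xi,\xi\rangle-\tau\|\le\delta,\qquad\|\langle\xi\,\cdot\,,\xi\rangle-\tau\|\le\delta .
\]
Remark 5.3$^\circ$ of \cite{PP05} asks whether $A\subset M$ is rigid as soon as $pAp\subset pMp$ is weakly rigid for all non-zero projections $p$ in $A$ and in $A'\cap M$. For separable $M$ the answer is yes, and the projections in $A'\cap M$ suffice.

\begin{corollary}\label{PP}
An inclusion $A\subset M$ of separable tracial von Neumann algebras is rigid if and only if $Ap\subset pMp$ is weakly rigid for every non-zero projection $p\in A'\cap M$.
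\end{corollary}

\begin{proof}
The forward implication is noted in \cite{PP05}. If $A\subset M$ is not rigid, then $p=1-z\ne0$, and $Ap\subset pMp$ is nowhere rigid by Lemma \ref{support}. Theorem \ref{C} gives a $pMp$-$pMp$-bimodule with no non-zero $Ap$-central vector, and with almost central, almost unit, subtracial vectors $(\xi_n)$. By subtraciality, $\langle\,\cdot\,\xi_n,\xi_n\rangle$ and $\langle\xi_n\,\cdot\,,\xi_n\rangle$ are at distance $1-\|\xi_n\|^2$ from the normalized trace of $pMp$. The unit vectors $\xi_n/\|\xi_n\|$ therefore show that $Ap\subset pMp$ is not weakly rigid.
\end{proof}

\begin{thebibliography}{FGHS16}

\bibitem[AD06]{AD06} C. Anantharaman-Delaroche, {\it On ergodic theorems for free group actions on noncommutative spaces}, Probab. Theory Related Fields \textbf{135} (2006), 520--546.

\bibitem[AP18]{AP18} C. Anantharaman, S. Popa, {\it An introduction to $\mathrm{II}_1$ factors}, book preprint, 2018.

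\bibitem[BV93]{BV93} M. E. B. Bekka, A. Valette, {\it Kazhdan's property (T) and amenable representations}, Math. Z. \textbf{212} (1993), 293--299.

\bibitem[Bo14]{Bo14} R. Boutonnet, {\it Several rigidity features of von Neumann algebras}, thesis, ENS Lyon, 2014.

\bibitem[CJ85]{CJ85} A. Connes, V. Jones, {\it Property T for von Neumann algebras}, Bull. Lond. Math. Soc. \textbf{17} (1985), 57--62.

\bibitem[CW80]{CW80} A. Connes, B. Weiss, {\it Property T and asymptotically invariant sequences}, Israel J. Math. \textbf{37} (1980), 209--210.

\bibitem[FGHS16]{FGHS16} I. Farah, I. Goldbring, B. Hart, D. Sherman, {\it Existentially closed $\mathrm{II}_1$ factors}, Fund. Math. \textbf{233} (2016), 173--196.

\bibitem[Go20]{Go20} I. Goldbring, {\it On Popa's factorial commutant embedding problem}, Proc. Amer. Math. Soc. \textbf{148} (2020), 5007--5012.

\bibitem[Go21]{Go21} I. Goldbring, {\it Enforceable operator algebras}, J. Inst. Math. Jussieu \textbf{20} (2021), 31--63.

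\bibitem[IPP08]{IPP08} A. Ioana, J. Peterson, S. Popa, {\it Amalgamated free products of weakly rigid factors and calculation of their symmetry groups}, Acta Math. \textbf{200} (2008), 85--153.

\bibitem[IT23]{IT23} A. Ioana, H. Tan, {\it Existential closedness and the structure of bimodules of $\mathrm{II}_1$ factors}, arXiv:2306.00474.

\bibitem[Jo24]{Jo24} P. Jolissaint, {\it Non Kazhdan's groups and a new approximation property for tracial von Neumann algebras}, arXiv:2410.06579.

\bibitem[KP08]{KP08} D. Kerr, M. Pichot, {\it Asymptotic Abelianness, weak mixing, and property T}, J. Reine Angew. Math. \textbf{623} (2008), 213--235.

\bibitem[PP05]{PP05} J. Peterson, S. Popa, {\it On the notion of relative property (T) for inclusions of von Neumann algebras}, J. Funct. Anal. \textbf{219} (2005), 469--483; arXiv:math/0402417.

\bibitem[PS12]{PS12} J. Peterson, T. Sinclair, {\it On cocycle superrigidity for Gaussian actions}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 249--272.

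\bibitem[Po06a]{Po06a} S. Popa, {\it On a class of type $\mathrm{II}_1$ factors with Betti numbers invariants}, Ann. of Math. (2) \textbf{163} (2006), 809--899.

\bibitem[Po06b]{Po06b} S. Popa, {\it Strong rigidity of $\mathrm{II}_1$ factors arising from malleable actions of w-rigid groups, I}, Invent. Math. \textbf{165} (2006), 369--408.

\bibitem[Po12]{Po12} S. Popa, {\it On the classification of inductive limits of $\mathrm{II}_1$ factors with spectral gap}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2987--3000.

\bibitem[Sh99]{Sh99} D. Shlyakhtenko, {\it $A$-valued semicircular systems}, J. Funct. Anal. \textbf{166} (1999), 1--47.

\bibitem[Ta22]{Ta22} H. Tan, {\it Spectral gap characterizations of property (T) for $\mathrm{II}_1$ factors}, arXiv:2202.06089.

\bibitem[Ue05]{Ue05} Y. Ueda, {\it HNN extensions of von Neumann algebras}, J. Funct. Anal. \textbf{225} (2005), 383--426.

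\bibitem[Zh23]{Zh23} S. Zhou, {\it Hypertrace and entropy gap characterizations of property (T) for $\mathrm{II}_1$ factors}, arXiv:2312.15110.

\end{thebibliography}
\end{document}
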